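\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}^3}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks

\begin{document}

\title[A short proof for the ionic VPB system in a 3D periodic box]
{A short proof of global existence and exponential decay for the ionic Vlasov-Poisson-Boltzmann system in a 3D periodic box}
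\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang proved that small perturbations of a global Maxwellian, with the same mass, momentum and energy, generate unique global solutions of the ionic Vlasov-Poisson-Boltzmann system in $\T$, and that these solutions decay exponentially. We give a shorter proof of their theorem. The solution is obtained from one linear estimate by a contraction on the whole time axis. The exponential nonlinearity of the Poisson-Poincar\'e equation enters through the inverse function theorem. The analysis of the macroscopic equations is replaced by a Fourier transform in $(t,x)$ and a comparison of the degrees of two polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear stability of the global Maxwellian for the ionic Vlasov-Poisson-Boltzmann system in $\T=\R/\mathbb{Z}^3$ was established by Li and Wang \cite{LW}. This article proves their theorem by a simpler route, with the same hypotheses, norms and conclusions. Apart from textbook analysis, we quote only the classical properties of the collision operator listed in Lemma \ref{lem-L}.

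\subsection{Background and models}
When the electrons of a plasma are in thermal equilibrium, their density is $e^\phi$ in suitable units, $\phi$ being the electric potential (see \cite{Bardos}). The distribution function $F(t,x,v)$ of the ions, with $x\in\T$ and $v\in\R$, then satisfies
\begin{equation}\label{ivpb}
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F),\qquad E=-\nabla\phi,\qquad \Delta\phi=e^\phi-\int_{\R}F\,dv.
\end{equation}
The collisions are those of hard spheres:
\begin{gather*}
Q(F_1,F_2)(v)=\iint_{\R\times\mathbb{S}^2}B\,[F_1(u')F_2(v')-F_1(u)F_2(v)]\,d\omega du,\\
B=|(v-u)\cdot\omega|,\qquad u'=u+[(v-u)\cdot\omega]\omega,\qquad v'=v-[(v-u)\cdot\omega]\omega.
\end{gather*}

\subsection{Relevant literature}
For the Boltzmann equation in a periodic box, Ukai \cite{Ukai} constructed global solutions near a Maxwellian from linear decay and a fixed point. For the electronic Vlasov-Poisson-Boltzmann system, Guo \cite{Guo2002} did so by a nonlinear energy method. In \cite{Guo2003} he recovered the dissipation missing on the collision invariants from a system of macroscopic equations. Other ways to recover it are Kawashima's compensating function \cite{Kawashima}, the Fourier energy functionals of Duan \cite{Duan} and Duan-Strain \cite{DS}, and the recent comparison principle of Roschkowski-Gernandt \cite{RG}.

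For ions, Griffin-Pickering and Iacobelli \cite{GI} treated the collisionless system in $\T$, and Li-Yang-Zhong \cite{LYZ} studied \eqref{ivpb} in $\R$ by spectral analysis. The Euler-Poisson limit of \eqref{ivpb} was justified in \cite{LW2,YZW}. The closest work is \cite{LW}, which contains the only proof of the periodic theorem known to us. It follows the scheme of \cite{Guo2003} and has four parts: nonlinear elliptic estimates of all orders, a nonlinear local theory, separate estimates for the macroscopic coefficients in the presence of $e^\phi$, and a continuation argument.

\subsection{Perturbed equations near the equilibrium}
Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sm f$. We write
\[
\varrho_f=\int_{\R}\sm f\,dv,\qquad J_f=\int_{\R}v\sm f\,dv,\qquad \cV=\frac v2-\nabla_v.
\]
In terms of $f$, the problem reads
\begin{gather}
\partial_tf+v\cdot\nabla_xf-E\cdot v\sm+\cL f=E\cdot\cV f+\Gamma(f,f),\qquad f(0)=f_0,\label{eq-f}\\
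E=-\nabla\phi,\qquad -\Delta\phi+e^\phi-1=\varrho_f.\label{eq-phi}
\end{gather}
Here $\Gamma=\Gamma_+-\Gamma_-$ and $\cL h=-\Gamma(\sm,h)-\Gamma(h,\sm)$, where
\begin{equation}\label{def-Gamma}
\Gamma_+(f,h)=\iint B\sqrt{\mu(u)}f(u')h(v')\,d\omega du,\qquad
\Gamma_-(f,h)=h\,\mathcal{R}f,\qquad \mathcal{R}f=\iint B\sqrt{\mu(u)}f(u)\,d\omega du.
\end{equation}
The collision frequency $\nu=\mathcal{R}\sm=2\pi|\cdot|*\mu$ is comparable to $\jb{v}=(1+|v|^2)^{1/2}$, and its derivatives of positive order are bounded. The function $F$ has the mass, momentum and total energy of $\mu$ when
\begin{equation}\label{laws}
\int_{\T}\varrho_f\,dx=0,\qquad \int_{\T}J_f\,dx=0,\qquad
\iint_{\T\times\R}|v|^2\sm f\,dxdv+\int_{\T}\big(2\phi e^\phi+|\nabla\phi|^2\big)dx=0.
\end{equation}

\subsection{Notations and energy functional}
An integer $N\ge3$ is fixed throughout. We write $a\lesssim b$ for $a\le Cb$ with $C$ depending only on $N$ and on fixed parameters, and never on the length of a time interval. We write $a\sim b$ if $a\lesssim b\lesssim a$. The inner products of $L^2(\R_v)$ and $L^2(\T\times\R)$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$, and $\|\cdot\|$ is the $L^2$ norm in $(x,v)$ or in $x$. With $\partial^\gamma_\beta=\partial_x^\gamma\partial_v^\beta$, put
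\[
|h|_s=\|\jb{v}^sh\|_{L^2(\R)},\qquad \|h\|_{m,s}^2=\sum_{|\gamma|+|\beta|\le m}\|\jb{v}^s\partial^\gamma_\beta h\|^2.
\]
The second norm defines the space $H^m_s$. We set $H^m=H^m_0$, and denote the Sobolev spaces on $\T$ by $H^m_x$. Solutions and sources will belong to
\[
X^m_T=L^\infty(0,T;H^m)\cap L^2(0,T;H^m_{1/2})\qquad\text{and}\qquad Y^m_T=L^2(0,T;H^m_{-1/2}),
\]
where $T$ is omitted if $T=\infty$. These spaces involve no time derivatives, whereas the energy functional of \cite{LW} does:
\[
\tn{f}=\sum_{j+|\gamma|+|\beta|\le N}\|\partial_t^j\partial^\gamma_\beta f\|,\qquad
\tn{f}_\nu=\sum_{j+|\gamma|+|\beta|\le N}\|\sqrt\nu\,\partial_t^j\partial^\gamma_\beta f\|,\qquad
\cE(t)=\tn{f}^2(t)+\int_0^t\tn{f}_\nu^2\,ds.
\]
In $\cE(0)$, the values $f_j$ of $\partial_t^jf$ at $t=0$ are computed recursively from $f_0$ by differentiating \eqref{eq-f}--\eqref{eq-phi} in time. As in \cite{LW}, classical solutions are understood in this energy class: $\cE(t)$ is locally bounded, $\phi(t)\in H^2_x$, and the equations hold almost everywhere. For $N\ge5$, the solution constructed below is $C^1$ by Sobolev embedding.

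\subsection{Main result}
For $N\ge4$, the following is Theorem 1.1 of \cite{LW}. Our proof covers $N=3$ without change.

\begin{theorem}\label{main}
Let $N\ge3$. There are constants $\varkappa,C_0,C_1,C_2>0$ with the following property. If $f_0$ satisfies \eqref{laws}, $\mu+\sm f_0\ge0$ and $\cE(0)\le\varkappa$, then \eqref{eq-f}--\eqref{eq-phi} has a unique global classical solution $f$. It satisfies $\mu+\sm f\ge0$ and
\[
\sup_{t\ge0}\cE(t)\le C_0\,\cE(0),\qquad \tn{f}^2(t)\le C_1e^{-C_2t}\cE(0)\quad\text{for all }t\ge0.
\]
\end{theorem}

\subsection{Key points of the proof}

\subsubsection{Reduction to a linear problem}
By the inverse function theorem, $\phi$ equals $(1-\Delta)^{-1}\varrho_f$ up to a smooth quadratic remainder, which we regard as a source. Hence $e^\phi$ never appears in a coercivity estimate. We also add a damping term which acts on the five conserved quantities and vanishes under \eqref{laws}. The linear problem is then dissipative for all data, and the iterates need not obey any conservation law. Artificial damping of this kind was used by Ukai-Yang-Yu \cite{UYY} for boundary layers. The solution is found at once on $[0,\infty)$ by Kato's device \cite{Kato} of boundedness in a high norm and contraction in a low norm.

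\subsubsection{Coercivity by counting degrees}
The linear energy is $\|h\|^2+\|(1-\Delta)^{-1/2}\varrho_h\|^2$, as in \cite{LYZ}. Its dissipation misses the macroscopic part of $h$, which is a polynomial in $v$ times $\sm$. After a Fourier transform in $(t,x)$, the time derivative preserves the degree of this polynomial, while transport and field together raise it by one. The two cannot cancel. Thus the macroscopic equations are elliptic in $(t,x)$, and Plancherel's theorem gives the missing estimate without our writing them down. This replaces Section 5 of \cite{LW}. The non-cancellation is a relative of the Shizuta-Kawashima condition \cite{SK}. The transform in $(t,x)$ is familiar from averaging lemmas \cite{GLPS}, and coercivity after integration in time appears in \cite{Guo2002,AAMN}.

\subsubsection{Derivatives, positivity and uniqueness}
All derivatives, in $x$, $v$ or $t$, are bounded by applying the same $L^2$ estimate to the differentiated equation. A single Gronwall lemma gives positivity and uniqueness, and also justifies the estimates of the time derivatives.

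\subsection{Outline of the article}
Section \ref{sec-pre} contains the bounds on the collision operator. Section \ref{sec-ell} solves the Poisson-Poincar\'e equation and introduces the damped system. The linear estimate is proved in Section \ref{sec-lin}, and Theorem \ref{main} in Section \ref{sec-glob}.

\section{Preliminaries}\label{sec-pre}

Let $\chi=(|v|^2-3)\sm/\sqrt6$. The functions $\sm$, $v_1\sm$, $v_2\sm$, $v_3\sm$, $\chi$ are orthonormal in $L^2(\R)$. Let $\mathscr{N}$ be their span and $\bP$ the orthogonal projection onto $\mathscr{N}$. The following facts are classical; see \cite{CIP}, and \cite{Mouhot} for the inequality.

\begin{lemma}\label{lem-L}
If $|h|_{1/2}<\infty$, then $\bP\Gamma(h,h)=0$, $\bP\cL h=\cL\bP h=0$, and $|(\bI-\bP)h|_{1/2}^2\lesssim\langle\cL h,h\rangle$.
\end{lemma}

For a Schwartz function $\zeta$, define $\Gamma^\zeta_\pm$ by writing $\zeta(u)$ in place of $\sqrt{\mu(u)}$ in \eqref{def-Gamma}. The substitution $u\mapsto u+v$ shows that
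\begin{equation}\label{leibniz}
\partial_{v_i}\Gamma_\pm^\zeta(f,h)=\Gamma_\pm^{\partial_i\zeta}(f,h)+\Gamma_\pm^\zeta(\partial_{v_i}f,h)+\Gamma_\pm^\zeta(f,\partial_{v_i}h).
\end{equation}
The next lemma is a weighted variant of \cite[Lemma 2.3]{Guo2002}.

\begin{lemma}\label{lem-Gamma}
We have $\Gamma_+^\zeta(f,h)=\Gamma_+^\zeta(h,f)$ and, for fixed $\zeta$ and $a,b\ge0$,
\begin{equation}\label{Gamma-v}
|\Gamma_\pm^\zeta(f,h)|_{-1/2-a-b}\lesssim|f|_{-a}\,|h|_{1/2-b}.
\end{equation}
\end{lemma}

\begin{proof}
Write $v',u'=\frac12(v+u)\pm\frac12|v-u|n$ with $n\in\mathbb{S}^2$. The map $\omega\mapsto n$ sends the measure $B\,d\omega$ to $\frac12|v-u|\,dn$, and $n\mapsto-n$ exchanges $u'$ and $v'$. This proves the symmetry.

We may therefore evaluate $h$ at $u'$ and $f$ at $v'$. Note that $B=|u'-u|\le\jb{u}\jb{u'}$, that $\jb{u'},\jb{v'}\le\jb{u}\jb{v}$, and that $\iint B|\zeta(u)|\,d\omega du\lesssim\jb{v}$. The Cauchy-Schwarz inequality gives
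\[
\jb{v}^{-1-2a-2b}|\Gamma_+^\zeta(f,h)|^2\lesssim\iint\jb{u}^{1+2a+2b}|\zeta(u)|\;\jb{v'}^{-2a}f(v')^2\;\jb{u'}^{1-2b}h(u')^2\,d\omega du.
\]
The factor depending on $u$ alone is bounded, and $(u,v)\mapsto(u',v')$ preserves Lebesgue measure for each $\omega$. Integration in $v$ yields \eqref{Gamma-v} for $\Gamma_+^\zeta$. For the loss term, use $|\Gamma_-^\zeta(f,h)(v)|\lesssim|f|_{-a}\jb{v}|h(v)|$.
\end{proof}

\begin{lemma}\label{lem-prod}
Let $m_1,m_2\ge m\ge0$ be integers with $m_1+m_2\ge m+3$, and let $s\in\{-\frac12,-1\}$. Then
\begin{gather*}
\|\Gamma_\pm(f,h)\|_{m,s}\lesssim\|f\|_{H^{m_1}}\|h\|_{m_2,s+1},\qquad
\|(v\cdot E)h\|_{m,s}\lesssim\|E\|_{H^{m_1}_x}\|h\|_{m_2,s+1},\\
\|E\cdot\nabla_vh\|_{H^m}\lesssim\|E\|_{H^{m_1+1}_x}\|h\|_{H^{m_2}}\quad\text{if }m_2>m.
\end{gather*}
Moreover, for $|\gamma|+|\beta|\le m\le N$,
\begin{equation}\label{comm-E}
\big\|[\partial^\gamma_\beta,E\cdot\nabla_v]h\big\|\lesssim\|E\|_{H^{N+1}_x}\|h\|_{H^m}.
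\end{equation}
\end{lemma}

\begin{proof}
Expand by Leibniz' rule, using \eqref{leibniz} and \eqref{Gamma-v} at each $x$ for $\Gamma_\pm$. In every term the two factors together have at least three derivatives to spare, so one of them has two. Estimate that factor in $L^\infty_x$ by the embedding $H^2_x\subset L^\infty_x$, and the other in $L^2_x$. In \eqref{comm-E}, a term with $i\ge1$ derivatives on $E$ has at least $N+1-i$ and $i-1$ derivatives to spare, so the same argument applies.
\end{proof}

\section{The Poisson-Poincar\'e equation and the damped system}\label{sec-ell}

\begin{lemma}\label{lem-ell}
\emph{(i)} The equation $-\Delta\phi+e^\phi-1=\varrho$ has at most one solution in $H^2_x$. If $\phi,\tilde\phi$ are solutions for $\varrho,\tilde\varrho$ of equal mean, then $\|\nabla(\phi-\tilde\phi)\|\lesssim\|\varrho-\tilde\varrho\|$.

\emph{(ii)} For $0\le m\le N$, the solution $\phi(\varrho)$ exists for $\varrho$ in a ball about $0$ in $H^m_x$. It is a smooth map from this ball to $H^{m+2}_x$, with bounded derivatives up to order $N$. Also, $\phi(0)=0$ and $\phi'(0)=(1-\Delta)^{-1}$.
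\end{lemma}

\begin{proof}
Part (i) follows from Poincar\'e's inequality and the identity
\[
\|\nabla(\phi-\tilde\phi)\|^2+\int_{\T}(e^\phi-e^{\tilde\phi})(\phi-\tilde\phi)\,dx=\int_{\T}(\varrho-\tilde\varrho)(\phi-\tilde\phi)\,dx.
\]
Since $H^{m+2}_x$ is a Banach algebra, $\phi\mapsto-\Delta\phi+e^\phi-1$ is smooth from $H^{m+2}_x$ to $H^m_x$. Its derivative at $0$ is the isomorphism $1-\Delta$, so (ii) is the inverse function theorem.
\end{proof}

With $\phi=\phi(\varrho)$, we define
\begin{gather*}
E(\varrho)=-\nabla\phi,\qquad q(\varrho)=\frac1{\sqrt6}\int_{\T}\big\{2(\phi e^\phi-e^\phi+1)+|\nabla\phi|^2\big\}dx,\\
r(\varrho)=-v\sm\cdot\nabla\big\{\phi-(1-\Delta)^{-1}\varrho\big\}-q(\varrho)\chi.
\end{gather*}
On a small ball of $H^m_x$, $0\le m\le N$, the maps $E$ and $r$ are smooth into $H^{m+1}_x$ and $H^m$, with bounded derivatives up to order $N$. As $E(0)$, $r(0)$ and $r'(0)$ vanish,
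\begin{equation}\label{E-r}
\|E(\varrho)\|_{H^{m+1}_x}+\|r'(\varrho)\|_{H^m_x\to H^m}\lesssim\|\varrho\|_{H^m_x},\qquad \|r(\varrho)\|_{H^m}\lesssim\|\varrho\|^2_{H^m_x}.
\end{equation}

Let $\Pi h=\int_{\T}\bP h\,dx$ and $\cC(f)=\Pi f+q(\varrho_f)\chi$. Since $\int(e^\phi-1)\,dx=\int\varrho_f\,dx$, the laws \eqref{laws} are equivalent to $\cC(f)=0$. The \emph{damped system} is obtained by adding $\cC(f)$ to the left-hand side of \eqref{eq-f}. It can be written as
\begin{equation}\label{damped}
\cA_{E(\varrho_f)}f=\cG(f):=\Gamma(f,f)+\tfrac12v\cdot E(\varrho_f)f+r(\varrho_f),\qquad f(0)=f_0,
\end{equation}
where, for a given field $E(t,x)$,
\[
\cA_Eh=Dh+v\sm\cdot\nabla(1-\Delta)^{-1}\varrho_h+\cL h+\Pi h,\qquad D=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v.
\]

\begin{lemma}\label{lem-damp}
Let $f\in C([0,\infty);H^N)$ be a small solution of \eqref{damped} with $\cC(f_0)=0$. Then $\cC(f)\equiv0$. Hence $f$ solves \eqref{eq-f}--\eqref{eq-phi} and satisfies \eqref{laws} at all times.
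\end{lemma}

\begin{proof}
Write $\cC(f)=c_0\sm+c\cdot v\sm+c_4\chi$, with coefficients depending only on $t$. We take moments of $DF=Q(F,F)-\sm\,\cC(f)$. First, $\partial_t\varrho_f+\nabla\cdot J_f=-c_0$. Integration in $x$ gives $c_0'=-c_0$, so $c_0=0$. Next,
\[
c'+c=\int_{\T}(1+\varrho_f)E\,dx=-\int_{\T}(e^\phi-\Delta\phi)\nabla\phi\,dx=0,
\]
so $c=0$. Finally, $c_4=(f,\chi)+q(\varrho_f)$, and
\[
\frac{d}{dt}(f,\chi)=\frac2{\sqrt6}\int_{\T}E\cdot J_f\,dx-c_4,\qquad
\frac{d}{dt}q(\varrho_f)=\frac2{\sqrt6}\int_{\T}\phi\,\partial_t\varrho_f\,dx=-\frac2{\sqrt6}\int_{\T}E\cdot J_f\,dx.
\]
Thus $c_4'=-c_4$ and $c_4=0$.
\end{proof}

\section{Coercivity of the linear problem}\label{sec-lin}

In this section $E\in L^\infty(0,\infty;H^{N+1}_x)$ is a given field. Our aim is the following estimate.

\begin{theorem}\label{thm-lin}
There is $\varepsilon>0$ such that the following holds if $\|E\|_{L^\infty H^{N+1}_x}\le\varepsilon$. For $0\le m\le N$, $h_0\in H^m$ and $G\in Y^m$, the problem $\cA_Eh=G$, $h(0)=h_0$ has a unique solution $h\in X^m$. It belongs to $C([0,\infty);H^m)$, and
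\begin{equation}\label{lin-est}
\|h\|_{X^m}\lesssim\|h_0\|_{H^m}+\|G\|_{Y^m}.
\end{equation}
\end{theorem}

We need two lemmas. The first is the source of the macroscopic dissipation. For $\alpha\in[0,1]$, put $S_\alpha h=h+\alpha\varrho_h\sm$.

\begin{lemma}\label{lem-deg}
For all $\tau\in\mathbb{R}$, $k\in\R$, $\alpha\in[0,1]$ and $p$ in the complexification of $\mathscr{N}$,
\[
(|\tau|+|k|)\,|p|_0\lesssim|\tau p+(v\cdot k)S_\alpha p|_0.
\]
\end{lemma}

\begin{proof}
By homogeneity and compactness, it suffices to show that the right-hand side is nonzero when $(\tau,k)\ne0$ and $p\ne0$. This is clear if $k=0$. Let $k\ne0$. The polynomials $p/\sm$ and $S_\alpha p/\sm$ are nonzero and have the same degree $d$: they differ by a constant, and if $d=0$ the second is $1+\alpha$ times the first. So $(v\cdot k)S_\alpha p/\sm$ has degree $d+1$, and $\tau p/\sm$ cannot cancel it.
\end{proof}

\begin{lemma}\label{lem-D}
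Let $T<\infty$, $h\in L^2(0,T;H^0_{1/2})$ and $Dh\in Y^0_T$. Then $h\in C([0,T];L^2)$ and $\frac{d}{dt}\|h\|^2=2(Dh,h)$.
\end{lemma}

\begin{proof}
The field $E$ is bounded and uniformly Lipschitz in $x$. Hence the flow of $\dot x=v$, $\dot v=E$ is bi-Lipschitz, preserves measure, and changes $v$ by a bounded amount on $[0,T]$. Composition with it preserves the spaces involved and turns $D$ into $\partial_t$. For $\partial_t$ the assertion is the standard one for the triple $H^0_{1/2}\subset L^2\subset H^0_{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
In Steps 1--3, $T<\infty$ and $h\in X^m_T$ is any solution.

\smallskip
\emph{Step 1. The estimate of $(\bI-\bP)h$ and $\Pi h$.}
Let $\psi=(1-\Delta)^{-1}\varrho_h$ and $\bar\varrho=\int\varrho_h\,dx=\int\psi\,dx$. Lemma \ref{lem-D} gives
\[
\frac12\frac d{dt}\|h\|^2+\int_{\T}J_h\cdot\nabla\psi\,dx+(\cL h,h)+\|\Pi h\|^2=(G,h).
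\]
The $\sm$-moment of the equation is $\partial_t\varrho_h+\nabla\cdot J_h+\frac12E\cdot J_h+\bar\varrho=\varrho_G$. It holds in $L^2(0,T;H^{-1}_x)$, and pairing it with $\psi$ gives
\[
\frac12\frac d{dt}\int_{\T}\varrho_h\psi\,dx-\int_{\T}J_h\cdot\nabla\psi\,dx+\bar\varrho^{\,2}=\int_{\T}\Big(\varrho_G-\frac12E\cdot J_h\Big)\psi\,dx.
\]
We add the two identities. Since $0\le\int\varrho_h\psi\,dx\le\|h\|^2$, Lemma \ref{lem-L} yields
\begin{equation}\label{micro}
\sup_{[0,T]}\|h\|^2+\int_0^T\big\{\|(\bI-\bP)h\|_{0,1/2}^2+\|\Pi h\|^2\big\}dt\lesssim\|h_0\|^2+\|G\|_{Y^0_T}\|h\|_{X^0_T}+\varepsilon\|h\|_{X^0_T}^2.
\end{equation}

\smallskip
\emph{Step 2. The estimate of $(\bP-\Pi)h$.}
Let $\bP_3$ be the orthogonal projection of $L^2(\R)$ onto the polynomials of degree at most $3$ times $\sm$. It is given by integration against finitely many Schwartz functions, so it absorbs weights and derivatives in $v$. Hence $U=\bP_3(G-\cL h-\Pi h-E\cdot\nabla_vh)$ satisfies
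\begin{equation}\label{U}
\|U\|\lesssim\|G\|_{0,-1/2}+\|(\bI-\bP)h\|_{0,1/2}+\|\Pi h\|+\varepsilon\|h\|.
\end{equation}
Denote the Fourier coefficients in $x$ by $h_k$, $k\in2\pi\mathbb{Z}^3$, and let $\alpha=(1+|k|^2)^{-1}$. The equation implies
$\bP_3\{\partial_th_k+i(v\cdot k)S_\alpha h_k\}=U_k$. For $\hat h(\tau,k)=\int_0^Te^{-i\tau t}h_k(t)\,dt$, and $\hat U$ defined likewise, this becomes
\[
i\bP_3\{\tau+(v\cdot k)S_\alpha\}\hat h=\hat U+\bP_3\{h_k(0)-e^{-i\tau T}h_k(T)\}.
\]
Split $\hat h=\bP\hat h+(\bI-\bP)\hat h$. The function $\{\tau+(v\cdot k)S_\alpha\}\bP\hat h$ already lies in the range of $\bP_3$, and the operator on the left has norm $O(|\tau|+|k|)$. By Lemma \ref{lem-deg}, for $k\neq0$,
\[
|\bP\hat h|_0\lesssim|(\bI-\bP)\hat h|_0+\frac{|\hat U|_0+|h_k(0)|_0+|h_k(T)|_0}{|\tau|+1}.
\]
Square, integrate in $\tau$ and sum over $k\ne0$. The zero mode of $\bP h$ is $\Pi h$, so Plancherel's theorem gives
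\begin{equation}\label{macro}
\int_0^T\|(\bP-\Pi)h\|^2dt\lesssim\int_0^T\big\{\|(\bI-\bP)h\|^2+\|U\|^2\big\}dt+\|h(0)\|^2+\|h(T)\|^2.
\end{equation}
All norms on $\mathscr{N}$ are equivalent. Thus \eqref{micro}--\eqref{macro} bound $\|h\|^2_{X^0_T}$ by the right-hand side of \eqref{micro} plus $\|G\|^2_{Y^0_T}$, up to a constant. For small $\varepsilon$ we conclude that
\begin{equation}\label{L2}
\|h\|_{X^0_T}\lesssim\|h_0\|+\|G\|_{Y^0_T}.
\end{equation}
In particular, solutions are unique.

\smallskip
\emph{Step 3. The estimate of $\partial^\gamma_\beta h$, $|\gamma|+|\beta|\le m$.}
We apply \eqref{L2} to
$\cA_E\partial^\gamma_\beta h=\partial^\gamma_\beta G-[\partial^\gamma_\beta,\cA_E]h$.
The commutator with $E\cdot\nabla_v$ is $O(\varepsilon\|h\|_{H^m})$ by \eqref{comm-E}. The other commutators vanish if $\beta=0$. If $\beta\ne0$, they are bounded in $H^0_{-1/2}$ by a multiple of
\[
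\sum_{|\beta'|<|\beta|,\ |\gamma'|+|\beta'|\le m}\|\partial^{\gamma'}_{\beta'}h\|_{0,1/2}.
\]
Indeed, the commutator with $v\cdot\nabla_x$ trades a $v$-derivative for an $x$-derivative. For $\cL$ we use \eqref{leibniz} and \eqref{Gamma-v}, the terms with all derivatives on $h$ forming $\cL\partial^\gamma_\beta h$. For $\Pi$ and $h\mapsto v\sm\cdot\nabla(1-\Delta)^{-1}\varrho_h$, both terms of the commutator are $O(\|\partial_x^\gamma h\|)$ after integration by parts in $v$.

Consequently, the sums $A_n=\sum_{|\beta|=n,\,|\gamma|\le m-n}\|\partial^\gamma_\beta h\|_{X^0_T}$ satisfy
\[
A_n\lesssim\|h_0\|_{H^m}+\|G\|_{Y^m_T}+\varepsilon\|h\|_{X^m_T}+\sum_{n'<n}A_{n'},\qquad 0\le n\le m.
\]
Induction on $n$ removes the last sum. For small $\varepsilon$ we obtain \eqref{lin-est} on $[0,T]$, uniformly in $T$.

\smallskip
\emph{Step 4. Existence.}
Consider first $(D+\nu)h=G$ on $[0,T]$, with $T\le1$. If $E$ is smooth and $h_0,G$ are smooth and compactly supported, characteristics give a smooth solution with compact support. For $|\gamma|+|\beta|\le m$, the commutator $[\partial^\gamma_\beta,D+\nu]$ is bounded from $H^m$ to $L^2$. Hence Lemma \ref{lem-D} and Gronwall's inequality give $\|h\|_{X^m_T}\lesssim\|h_0\|_{H^m}+\|G\|_{Y^m_T}$. Approximation and weak limits extend this to general $E,h_0,G$. By Lemma \ref{lem-D}, applied to each $\partial^\gamma_\beta h$, the solution is unique and lies in $C([0,T];H^m)$.

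Now $\cA_E=D+\nu-K$, where
\[
Kh=2\Gamma_+(h,\sm)-\Gamma_-(h,\sm)-\Pi h-v\sm\cdot\nabla(1-\Delta)^{-1}\varrho_h.
\]
Lemma \ref{lem-prod} gives $\|Kh\|_{Y^m_T}\lesssim\sqrt T\|h\|_{X^m_T}$. So a Neumann series solves $\cA_Eh=G$ on successive intervals of a fixed length, and Step 3 shows that $h\in X^m$.
\end{proof}

\section{Global existence and exponential decay of classical solutions}\label{sec-glob}

We first construct the solution. Only the $H^N$ norm of $f_0$ is needed here.

\begin{proposition}\label{prop-ex}
If $f_0$ satisfies \eqref{laws} and $\|f_0\|_{H^N}$ is small, then \eqref{eq-f}--\eqref{eq-phi} has a solution $f\in C([0,\infty);H^N)$ with $\|f\|_{X^N}\lesssim\|f_0\|_{H^N}$. It satisfies \eqref{laws} at all times.
\end{proposition}

\begin{proof}
Let $\mathfrak{B}$ be the closed ball of small radius $\delta$ about $0$ in $X^N$. By weak-$*$ compactness, it is complete for the distance of $X^0$. For $f\in\mathfrak{B}$, let $h$ be the solution of $\cA_{E(\varrho_f)}h=\cG(f)$, $h(0)=f_0$. By Theorem \ref{thm-lin}, Lemma \ref{lem-prod} and \eqref{E-r},
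\[
\|h\|_{X^N}\le C\|f_0\|_{H^N}+C\delta^2.
\]
Thus $h\in\mathfrak{B}$ if $\delta=2C\|f_0\|_{H^N}$ is small. If $\tilde h$ corresponds to $\tilde f\in\mathfrak{B}$, then
\[
\cA_{E(\varrho_f)}(h-\tilde h)=\cG(f)-\cG(\tilde f)-\{E(\varrho_f)-E(\varrho_{\tilde f})\}\cdot\nabla_v\tilde h,\qquad (h-\tilde h)(0)=0.
\]
We have $\|E(\varrho_f)-E(\varrho_{\tilde f})\|_{H^1_x}\lesssim\|f-\tilde f\|$. So \eqref{E-r} and Lemma \ref{lem-prod}, with $m=0$ and $\{m_1,m_2\}=\{0,N\}$, show that the right-hand side is $O(\delta\|f-\tilde f\|_{X^0})$ in $Y^0$. By Theorem \ref{thm-lin}, $f\mapsto h$ is a contraction. Its fixed point solves \eqref{damped} and is continuous in $H^N$, so Lemma \ref{lem-damp} applies.
\end{proof}

From now on $f$ is this solution, $\varrho=\varrho_f$, $E=E(\varrho)$ and $g=\sm+f$. Equation \eqref{eq-f} is equivalent to
\begin{equation}\label{eq-g}
\cT g=\Gamma_+(g,g),\qquad\text{where}\quad\cT=D+\sigma,\quad\sigma=\nu+\mathcal{R}f-\tfrac12v\cdot E.
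\end{equation}
Since $|\sigma-\nu|\lesssim\jb{v}\|f\|_{H^N}$, we have $\sigma\sim\jb{v}$. We also record the case $a=1$, $b=0$ of \eqref{Gamma-v}:
\begin{equation}\label{Gamma-w}
\big\|\Gamma_\pm(|z|,|h|)\big\|_{0,-3/2}\lesssim\|h\|_{2,1/2}\|z\|_{0,-1}.
\end{equation}
The next lemma allows a negative weight, because a time derivative computed from the equation costs a factor $\jb{v}$.

\begin{lemma}\label{lem-zero}
Let $T<\infty$, $z\in L^2(0,T;H^0_{-1/2})$, $\cT z\in L^2(0,T;H^0_{-3/2})$ and $z(0)=0$. Suppose that
\[
z\,\cT z\le|z|Z\quad\text{a.e.},\qquad\|Z(t)\|_{0,-3/2}\le\lambda(t)\|z(t)\|_{0,-1}
\]
for some function $Z$ and some $\lambda\in L^2(0,T)$. Then $z=0$ on $[0,T]$.
\end{lemma}

\begin{proof}
The function $y=\jb{v}^{-1}z$ satisfies $Dy+\sigma y=\jb{v}^{-1}\cT z-\jb{v}^{-2}(v\cdot E)y$. By Lemma \ref{lem-D}, for some $c>0$,
\[
\frac12\frac d{dt}\|y\|^2+c\|y\|_{0,1/2}^2\le\lambda\|y\|\,\|y\|_{0,1/2}+C\|y\|^2.
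\]
Hence $\frac d{dt}\|y\|^2\lesssim(1+\lambda^2)\|y\|^2$, and Gronwall's inequality gives $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta=\cE(0)^{1/2}$ be small. Proposition \ref{prop-ex} provides $f$, with $\|f\|_{X^N}\lesssim\eta$.

\smallskip
\emph{Step 1. Positivity.}
By the equation, $g$ is locally $H^1$ in $(t,x,v)$. So $z=\max\{-g,0\}$ satisfies $z(0)=0$ and
\[
\cT z=-\mathbf{1}_{\{g<0\}}\Gamma_+(g,g)\le\Gamma_+(z,|g|)+\Gamma_+(|g|,z)=2\Gamma_+(z,|g|).
\]
By \eqref{Gamma-w} and Lemma \ref{lem-zero}, $z=0$. Hence $\mu+\sm f=\sm\,g\ge0$.

\smallskip
\emph{Step 2. Uniqueness.}
Let $\tilde f\in X^N_T$ be any solution with datum $f_0$ and field $\tilde E$. Put $\tilde g=\sm+\tilde f$ and $z=f-\tilde f$. Then
\[
\cT z=\Gamma_+(z,g)+\Gamma(z,\tilde g)+(E-\tilde E)\cdot\cV\tilde g.
\]
Both solutions conserve mass, so $\|E-\tilde E\|\lesssim\|\varrho_z\|\lesssim\|z\|_{0,-1}$ by Lemma \ref{lem-ell}(i). With \eqref{Gamma-w}, this gives
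$\|\cT z\|_{0,-3/2}\lesssim(\|g\|_{2,1/2}+\|\tilde g\|_{3,1/2})\|z\|_{0,-1}$. Lemma \ref{lem-zero}, with $Z=|\cT z|$, shows that $z=0$.

\smallskip
\emph{Step 3. The time derivatives.}
Write $f^{(j)}=\partial_t^jf$. We claim that, for $0\le j\le N$,
\begin{equation}\label{claim}
f^{(j)}\in C([0,\infty);H^{N-j}),\qquad f^{(j)}(0)=f_j,\qquad\|f^{(j)}\|_{X^{N-j}}\lesssim\eta.
\end{equation}
This is known for $j=0$. Let $j\ge1$ and $m=N-j$, and assume \eqref{claim} for all smaller indices. The chain rule gives $\partial_t^iE\in C([0,\infty);H^{N-i+1}_x)$, with norm $O(\eta)$, for $i<j$. Applying $\partial_t^{j-1}$ to \eqref{eq-f} and using Lemma \ref{lem-prod}, we find
\begin{equation}\label{weak}
f^{(j)}\in C([0,\infty);H^m_{-1})\cap L^2_{\rm loc}([0,\infty);H^m_{-1/2}),\qquad f^{(j)}(0)=f_j.
\end{equation}
In particular, $\varrho\in C^j([0,\infty);H^m_x)$. It remains to recover the lost weight.

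We apply $\partial_t^j$ to \eqref{damped}. Leibniz' rule is valid in distributions, because $\Gamma$ is continuous from $H^0_{-1}\times H^0_{-1}$ to $L^1_{\rm loc}$ by \eqref{Gamma-v}. The result is $\cA_Ef^{(j)}=Mf^{(j)}+W$, where
\begin{align*}
Mh={}&\Gamma(h,f)+\Gamma(f,h)+\tfrac12(v\cdot E)h+\{E'(\varrho)\varrho_h\}\cdot\cV f+r'(\varrho)\varrho_h,\\
W={}&\sum_{0<i<j}\binom ji\big\{\Gamma(f^{(i)},f^{(j-i)})+\partial_t^iE\cdot\cV f^{(j-i)}\big\}\\
&+\big[\partial_t^jE-E'(\varrho)\partial_t^j\varrho\big]\cdot\cV f+\big[\partial_t^jr(\varrho)-r'(\varrho)\partial_t^j\varrho\big].
\end{align*}
By the chain rule in $H^m_x$, the two square brackets are sums of bounded multilinear expressions in at least two factors $\partial_t^i\varrho$, $0<i<j$. They are therefore $O(\eta^2)$ in $L^\infty(0,\infty;H^{m+1}_x)$ and in $L^2(0,\infty;H^m)$, respectively. Now use \eqref{E-r} and Lemma \ref{lem-prod}, with $(m_1,m_2)=(N-i,m+i)$ in the sum and $\{m_1,m_2\}=\{m,N\}$ elsewhere. We get
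\[
\|W\|_{Y^m}\lesssim\eta^2,\qquad\|Mh\|_{Y^m}\lesssim\eta\|h\|_{X^m}.
\]
By hypothesis, $\|f_j\|_{H^m}\lesssim\eta$. So Theorem \ref{thm-lin} and a Neumann series give $h\in C([0,\infty);H^m)$ with
\[
\cA_Eh=Mh+W,\qquad h(0)=f_j,\qquad\|h\|_{X^m}\lesssim\eta.
\]
The difference $z=f^{(j)}-h$ satisfies $z(0)=0$ and $\cA_Ez=Mz$, that is,
\[
\cT z=\Gamma_+(z,g)+\Gamma(z,g)+\{E'(\varrho)\varrho_z\}\cdot\cV f+r'(\varrho)\varrho_z-v\sm\cdot\nabla(1-\Delta)^{-1}\varrho_z-\Pi z.
\]
Since $\|\varrho_z\|+\|\Pi z\|\lesssim\|z\|_{0,-1}$, \eqref{Gamma-w} gives $\|\cT z\|_{0,-3/2}\lesssim(1+\|f\|_{3,1/2})\|z\|_{0,-1}$. By \eqref{weak}, Lemma \ref{lem-zero} applies on every $[0,T]$. Hence $f^{(j)}=h$, which proves \eqref{claim}. Summing over $j$, we obtain $\sup_{t\ge0}\cE(t)\le C_0\cE(0)$.

\smallskip
\emph{Step 4. Exponential decay.}
We use a standard argument (cf.\ \cite{Datko}). Let $y(t)=\tn{f}^2(t)$, so that $y\le C_0\varkappa$. After decreasing $\varkappa$, everything proved so far applies to the datum $f(s)$, for any $s\ge0$. By uniqueness and $1\lesssim\nu$, there is $C\ge1$ such that
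\[
y(t)+\int_s^ty(t')\,dt'\le Cy(s)\qquad\text{for all }0\le s\le t.
\]
It follows that $Ty(s+T)\le C\int_s^{s+T}y(t')\,dt'\le C^2y(s)$. With $T=2C^2$ this reads $y(s+T)\le\frac12y(s)$. Therefore $y(t)\le2C\,2^{-t/T}\cE(0)$ for all $t\ge0$, and Theorem \ref{main} is proved.
\end{proof}

\end{document}
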